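# Exact Consensusability Conditions over Markovian and Nonidentical Packet Loss Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when linear single-input agents of arbitrary order can reach mean square consensus over a lossy network. The network suffers common Markovian outages. Between outages its links vary independently in time, but they may be directed, nonidentical and mutually correlated. We prove that consensusability is equivalent to one inequality $\eta\sigma<1$. The number $\eta$ comes from a linear matrix equation involving only the agent and the outage law, and $\sigma$ depends only on the links. For identical Markovian losses this gives a closed-form criterion, which closes the gap between the analytic conditions of Xu, Mo and Xie and shows that their linear matrix inequality (LMI) test is exact for single-input agents. No criterion of this form exists for two inputs, and with many inputs and general finite-state channels the problem is NP-hard.

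## I. Introduction

A multi-agent system (MAS) is consensusable if some common feedback gain drives the differences between its agents to zero. Over ideal channels the answer for single-input agents is known. It compares the product of the unstable poles with the spread of the Laplacian spectrum [2], [3].

Lossy channels are less well understood. Sufficient conditions for independent and identically distributed (i.i.d.) fading appear in [4], with extensions to directed graphs, delays and nonidentical channels in [5]–[7]. Exact conditions are available for integrators on random graphs [8] and for two scalar agents with correlated noises [9]. For a single loop over a Markov channel there are exact LMI tests [10].

The closest work is that of Xu, Mo and Xie [1]. On undirected graphs with identical losses, they find the exact threshold for single-input agents under i.i.d. losses (Theorem 5 there) and for scalar agents under Markovian losses (Theorem 17). For higher-order agents under Markovian losses they give a sufficient LMI test, and analytic sufficient and necessary conditions that do not meet (Theorems 10, 13 and 15). Their general exact criteria are bilinear matrix inequalities in the unknown gain.

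This paper makes three contributions.

1. We find the exact threshold, and an admissible gain, for every single-input agent in a model combining Markovian outages with nonidentical links (Theorem 10). Both thresholds of [1] are special cases. To our knowledge the result is new even for identical Markovian losses alone, and for nonidentical i.i.d. losses alone.
2. For the two-state channel of [1] we give the threshold in closed form and prove that the LMI test of [1] is necessary for single-input agents.
3. We disprove the extension to multiple inputs and prove NP-hardness for general finite-state channels.

Sampling at reception times follows [11], and the splitting into mean and fluctuation follows the mean square small gain method [12]. The quantity $KA^{-1}B$ is also central in [1]. Our main step is a matrix test of Schur–Cohn type, followed by a positive kernel inequality that compares the agent with a scalar one.

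Section II sets up the model and Section III proves the main theorem. Section IV specializes it to identical losses, and Section V treats multiple inputs. Examples and conclusions follow in Sections VI and VII.

*Notation:* $X'$ is the transpose, $X^*$ the conjugate transpose and $\rho(X)$ the spectral radius. $\mathbb C[A]$ is the set of polynomials in $A$. A linear map $\mathcal T$ preserving positive semidefiniteness is *stable* if $\rho(\mathcal T)<1$. We use the standard facts that $\rho(\mathcal T)$ is an eigenvalue, and that stability is equivalent both to $X>\mathcal T(X)$ for some $X>0$ and to convergence of $\sum_j\mathcal T^j(X)$ for some $X>0$. A function $k(\mu,\nu)$ is a *positive kernel* if all matrices $[k(\mu_i,\mu_j)]$ are positive semidefinite. Products of positive kernels are positive, by the Schur product theorem.

## II. Problem Formulation

Consider $N\ge2$ agents
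$$x_i(t+1)=Ax_i(t)+Bu_i(t),\qquad u_i(t)=\sum_{j\ne i}\gamma_{ij}(t)K(x_i(t)-x_j(t)),\tag{1}$$
with $x_i\in\mathbb R^n$, $u_i\in\mathbb R^m$ and $(A,B)$ controllable. Let $\mathcal L(t)$ be the Laplacian with weights $\gamma_{ij}(t)$. The MAS is *mean square consensusable* if some real $K$ gives $\mathbb E\|x_i(t)-x_j(t)\|^2\to0$ for all $i,j$ and all initial states of the agents and the channel. As in [1], we assume the following throughout.

**Assumption 1.** Every eigenvalue of $A$ has modulus at least one.

Our channel model is as follows.

**Assumption 2.** $\mathcal L(t)=\mathbf 1_{\{\chi(t)=1\}}\mathcal L_t$. Here $\{\mathcal L_t\}$ are i.i.d. Laplacians with finite second moments, and $\chi$ is an independent, irreducible, finite Markov chain whose state $1$ has a positive self-transition probability.

The network is *up* in state $1$ and *down* otherwise. A one-state chain gives arbitrary i.i.d. random networks. A two-state chain with constant $\mathcal L_t$ gives the identical Markovian losses of [1].

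Let $Q_0$ be the transition matrix restricted to the down states, with $\rho(Q_0)=0$ if there are none. Let $\tau\ge1$ be the return time to state $1$. Its generating function $g(s)=\mathbb E s^\tau$ is analytic for $|s|\rho(Q_0)<1$.

Let the columns of $V$ be an orthonormal basis of $\mathbf 1^\perp$, and put $L_t=V'\mathcal L_tV$. The disagreement $\delta=(V'\otimes I)x$ obeys
$$\delta(t+1)=\big(I\otimes A+\mathbf 1_{\{\chi(t)=1\}}L_t\otimes BK\big)\delta(t).$$
With $L$ distributed as $L_t$, define the *network index* by
$$\sigma(\kappa)=\rho\big(\mathbb E\{(I-\kappa L)\otimes(I-\kappa L)\}\big),\qquad \sigma=\inf_{\kappa\in\mathbb R}\sigma(\kappa).$$

For $m=1$, choose real coordinates with $A=\mathrm{diag}(A_c,A_u)$ and $B=[B_c',B_u']'$. The spectrum of $A_c$ lies on the unit circle and that of $A_u$ outside it. Consider three conditions:

- **(C1)** $\rho(Q_0)\rho(A)^2<1$.
- **(C2)** $g(a\bar b)\neq1$ for all eigenvalues $a,b$ of $A$ with $|ab|>1$.
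- **(C3)** The solution $P$ of the following linear equation is positive definite:
$$\mathbb E\{A_u^\tau P(A_u')^\tau\}=P+B_uB_u'.\tag{2}$$

Under (C1) and (C2), equation (2) has exactly one solution. When all three conditions hold, define the *agent index*
$$\eta=1+B_u'P^{-1}B_u,$$
with $\eta=1$ if $A_u$ is absent. Otherwise set $\eta=\infty$.

## III. Single Input Agent Dynamics with Markovian and Nonidentical Packet Loss

Let $m=1$ and write $K=-w'A$. Under (C1), put $\Phi(X)=\mathbb E\{A^\tau X(A')^\tau\}$. For any square-integrable random matrix $L$ independent of $\tau$, and any $w\in\mathbb C^n$, define
$$\mathcal T_{L,w}(\Xi)=\mathbb E\{(I\otimes A^\tau)F\,\Xi\,F^*(I\otimes A^\tau)'\},\qquad F=I-L\otimes Bw'.$$
Write $\mathcal T_w$ for the scalar case $L=1$, and let $\mathcal W$ be the open set of $w\in\mathbb C^n$ for which $\mathcal T_w$ is stable.

With $\Lambda=\mathbb EL$ and $\mathcal V(X)=\mathbb E\{(L-\Lambda)X(L-\Lambda)^*\}$, we have
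$$\mathcal T_{L,w}(\Xi)=\mathcal T_{\Lambda,w}(\Xi)+\mathcal V\big((I\otimes w')\Xi(I\otimes\bar w)\big)\otimes\Phi(BB').\tag{3}$$
Two consequences will be used.

- **(P1)** If $\mathcal T_{L,w}$ is stable, then $\mu w\in\mathcal W$ for every eigenvalue $\mu$ of $\Lambda$. Indeed, $\mathcal T_{\Lambda,w}$ is stable by (3). If $\Lambda v=\mu v$, it maps $vv^*\otimes X$ to $vv^*\otimes\mathcal T_{\mu w}(X)$.
- **(P2)** Some partial sum of $\sum_j\mathcal T_{L,w}^j(I\otimes\Phi(BB'))$ is positive definite. Indeed, for $\Xi\ge0$ we have $\mathcal T_{L,w}(\Xi)\ge\Pr\{\tau=1\}\hat A\Xi\hat A^*$ with $\hat A=(I\otimes A)(I-\Lambda\otimes Bw')$. Also $\Phi(BB')\ge\Pr\{\tau=1\}ABB'A'$, and $(\hat A,I\otimes AB)$ is controllable.

Call $A$ *expanding* if $A=A_u$. When $A$ is expanding and $\eta<\infty$, we write
$$M=P+BB'=\Phi(P),\qquad c=B'M^{-1}B=1-1/\eta\in(0,1).$$
Seven lemmas prepare the theorem.

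**Lemma 3.** The real gain $K=-w'A$ achieves mean square consensus if and only if (C1) holds and $\mathcal T_{L,w}$ is stable.

*Proof.* The moments $\mathbb E\{\delta\delta'\mathbf 1_{\{\chi(t)=i\}}\}$ obey a finite-dimensional linear recursion. Hence consensus is equivalent to $\sum_t\mathbb E\|\delta(t)\|^2<\infty$ for all initial conditions. Trajectories that start down and remain down show that this requires $\sum_t\|Q_0^t\|\|A^t\|^2<\infty$, which is (C1).

Under (C1), the expected sum over an outage is at most a constant times the second moment at its start. So only the up times $t_k$ matter. The vectors $z_k=(I\otimes A)\delta(t_k)$ satisfy
$$z_{k+1}=(I\otimes A^{t_{k+1}-t_k})(I-L_{t_k}\otimes Bw')z_k,$$
and their second moments evolve by $\mathcal T_{L,w}$. ∎

**Lemma 4.** Let $A$ be expanding, $\eta<\infty$ and $\eta\sigma(\kappa)<1$. Then $\mathcal T_{L,w}$ is stable for $w=\kappa M^{-1}B/c$. In particular, $M^{-1}B\in\mathcal W$.

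*Proof.* Put $D=I-\kappa L$. Choose $X>0$ and $\epsilon>0$ with $\mathbb E\{DXD'\}\le(1-c)X-c\epsilon I$. With $\Pi=BB'M^{-1}/c$, we have
$$F=I\otimes(I-\Pi)+D\otimes\Pi,\qquad \Pi M\Pi'=BB'/c,\qquad (I-\Pi)M\Pi'=0.$$
Therefore
$$\mathbb E\{F(X\otimes M)F'\}=X\otimes(M-BB'/c)+\mathbb E\{DXD'\}\otimes BB'/c\le X\otimes P-\epsilon I\otimes BB'.$$
This gives $\mathcal T_{L,w}(X\otimes M)\le X\otimes M-\epsilon I\otimes\Phi(BB')$. The series in (P2) thus converges, and stability follows. For the last claim take $L=1$ and $\kappa=c$. ∎

**Lemma 5.** If (C1) holds and $\mathcal W\ne\emptyset$, then $\eta<\infty$.

*Proof.* Take $w\in\mathcal W$ and $F=I-Bw'$. Solve $\Sigma=\Phi(Y)$ with $Y=F\Sigma F^*+BB'$. By (P2), $\Sigma>0$. Since $F^*x=x$ whenever $B'x=0$, also $Y>0$. Expanding $F$ shows that
$$\Phi(Y)-Y=eB'+Be^*\tag{4}$$
for some vector $e$.

For each eigenvalue $a$, choose a row vector $\ell_a$ with $\ell_aA=a\ell_a$ and $\ell_aB=1$. Put $e_a=\ell_ae$. Then
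$$(g(a\bar b)-1)\,\ell_aY\ell_b^*=e_a+\bar e_b.$$
Taking $b=a$ gives $\mathrm{Re}\,e_a\ge0$, strictly if $|a|>1$. Thus the right side is nonzero when $|ab|>1$, which proves (C2).

Let $Y_u,e_u$ be the blocks corresponding to $A_u$. Choose $C\in\mathbb C[A_u]$ with $CB_u=e_u$. Both $Y_u$ and $CP+PC^*$ solve the corresponding block of (4), so they are equal by (C2). The eigenvalues of $C$ are the $e_a$ with $|a|>1$. Hence
$$P=\int_0^\infty \exp(-tC)\,Y_u\exp(-tC^*)\,dt>0.\qquad∎$$

Now let $A$ be expanding and $\eta<\infty$. By controllability, every vector equals $CB$ for a unique $C\in\mathbb C[A]$. To $w\in\mathbb C^n$ attach matrices $S$ and $U$, both linear in $w$, by
$$(C_1B)'S(C_2B)=w'C_1C_2B\quad(C_1,C_2\in\mathbb C[A]),\qquad U\in\mathbb C[A],\quad UB=Mw.$$
Then $S=S'$, $SB=w$, and $SC=C'S$ for all $C\in\mathbb C[A]$. For two vectors $w_1,w_2$, with attached matrices $S_i,U_i$, put $F_i=I-Bw_i'$ and
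$$W(w_1,w_2)=S_2PS_1-(I-U_1)'M^{-1}(I-U_2).$$

**Lemma 6.** Let $A$ be expanding and $\eta<\infty$.

1. If $w_2\in\mathcal W$ and $W(w_1,w_2)y=\alpha w_2$ for a scalar $\alpha$, then there is a matrix $\Sigma$ with $\Sigma w_2=y$ and $\Sigma=\Phi(F_1\Sigma F_2'+\alpha BB')$.
2. $W(w,\bar w)>0$ for every $w\in\mathcal W$.

*Proof.* 1) The kernel of $S_2$ is the unobservable subspace of $(w_2',A)$. If it contained an eigenvector $x$ with eigenvalue $a$, then $\mathcal T_{w_2}(xx^*)=g(|a|^2)xx^*$, contradicting stability. So $S_2$ is invertible.

Put $e=S_2^{-1}M^{-1}(I-U_2)y$. Since $(I-U_1)'S_2=S_2(I-U_1)$, the hypothesis becomes
$$PS_1y-(I-U_1)e=\alpha B.$$
Choose $C_1,C_2\in\mathbb C[A]$ with $C_1B=y$ and $C_2B=e$, and set $\Sigma=C_1M+MC_2'$. Then
$$\Sigma w_2=U_2y+MS_2e=y,\qquad \Sigma'w_1=MS_1y+U_1e=e+(\alpha+w_1'y)B.$$
It follows that
$$F_1\Sigma F_2'+\alpha BB'=\Sigma-yB'-Be'=C_1P+PC_2'.$$
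As $C_1,C_2$ commute with $A$, the image of the right side under $\Phi$ is $\Sigma$.

2) The matrix $W(w,\bar w)$ is Hermitian, and $\mathcal W$ is closed under conjugation. By part 1 with $\alpha=0$, a null vector would give a nonzero fixed point of $\mathcal T_w$. So $W(w,\bar w)$ is nonsingular on $\mathcal W$.

The set $\mathcal W$ is connected. By Schur complements, it is the image under $w'=z'\Sigma^{-1}$ of the convex set of triples $(\Sigma,Y,z)$ satisfying
$$\Sigma>\Phi(Y),\qquad \begin{bmatrix}Y&\Sigma-Bz'\\(\Sigma-Bz')^*&\Sigma\end{bmatrix}>0.$$
By Lemma 4 it contains $w=M^{-1}B$. At that point $U=I$ and $W=SPS>0$. Positivity on all of $\mathcal W$ follows by continuity. ∎

The next lemma uses an average over directions, of the kind familiar from the Weyl functional calculus.

**Lemma 7.** Let $\mathcal H(s,t)=H+sX+\bar tX^*$ with $H$ Hermitian, and let $\mathcal D=\{s\in\mathbb C:\mathcal H(s,s)>0\}$. Then $\mathcal H(s,t)$ is invertible for $s,t\in\mathcal D$. For every vector function $f$, the kernel $f(t)^*\mathcal H(s,t)^{-1}f(s)$ is positive on $\mathcal D$.

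*Proof.* After a translation and a congruence, assume $H=I$. Put
$$H_\omega=e^{i\omega}X+e^{-i\omega}X^*,\qquad R_\omega(s)=(I+se^{-i\omega}H_\omega)^{-1}.$$
This inverse exists for $s\in\mathcal D$. Singularity would require $se^{-i\omega}$ to be real, and in that case the matrix being inverted is $\mathcal H(s,s)$. We claim that
$$\mathcal H(s,t)\int_0^{2\pi}R_\omega(t)^*R_\omega(s)\,\frac{d\omega}{2\pi}=I.\tag{5}$$
Near the origin, the coefficient of $(-s)^j(-\bar t)^l$ in the integral is the average of $e^{-i(j-l)\omega}H_\omega^{j+l}$. This is the sum of all words with $j$ letters $X$ and $l$ letters $X^*$, which is also the coefficient in the Neumann series of $\mathcal H(s,t)^{-1}$.

Both sides of (5) are holomorphic in $(s,\bar t)$ and $\mathcal D$ is convex, so (5) holds for all $s,t\in\mathcal D$. It represents the kernel as a Gram kernel. ∎

Fix a real $w$, and put $\kappa=w'B$, $F_\mu=I-\mu Bw'$ and $\Omega=\{\mu\in\mathbb C:\mu w\in\mathcal W\}$. Note that $0\notin\Omega$. For $\mu,\nu\in\Omega$, the map $X\mapsto\Phi(F_\mu XF_\nu^*)$ has spectral radius below one, by the Cauchy–Schwarz inequality. We may therefore define
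$$\Sigma_{\mu\nu}=\Phi(F_\mu\Sigma_{\mu\nu}F_\nu^*+BB'),\qquad G(\mu,\nu)=w'\Sigma_{\mu\nu}w,$$
$$\phi(\mu,\nu)=1-c-(1-\kappa\mu)(1-\kappa\bar\nu).$$

**Lemma 8.** Let $A$ be expanding and $\eta<\infty$. Then $|1-\kappa\mu|^2<1-c$ on $\Omega$, and $G-\kappa^2/\phi$ is a positive kernel on $\Omega$.

*Proof.* Let $S,U$ be attached to $w$, and put
$$W=W(\mu w,\bar\nu w)=\mu\bar\nu SPS-(I-\mu U)'M^{-1}(I-\bar\nu U).$$
Using $UB=Mw$ and $SPw=U'w-\kappa w$, we get
$$WB=\bar\nu(1-\kappa\mu)w-(I-\mu U')M^{-1}B,\qquad B'WB=\phi(\mu,\nu).\tag{6}$$
Lemma 6 gives $\phi(\mu,\mu)>0$, which is the first claim. Expanding in a geometric series shows that $1/\phi$ is a positive kernel.

Put $s=1/\mu$ and $t=1/\nu$. Then $s\bar tW$ is the Schur complement of $M$ in
$$\mathcal H(s,t)=\begin{bmatrix}SPS&sI-U'\\ \bar tI-U&M\end{bmatrix}.$$
By Lemma 6, $\mathcal H(s,s)>0$ for $\mu\in\Omega$. Lemma 7 shows that $W$ is invertible, and that $v(\nu)^*W^{-1}v(\mu)$ is a positive kernel for every vector function $v$. Part 1 of Lemma 6 with $\alpha=1$ gives $G=w'W^{-1}w$.

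By (6), the vector
$$v(\mu):=\phi w-\kappa WB=(\kappa\mu-c)w+\kappa(I-\mu U')M^{-1}B$$
does not depend on $\nu$. Transposing $W$ interchanges $\mu$ and $\bar\nu$, so $\phi w'-\kappa B'W=v(\nu)^*$. Multiplying out yields
$$G-\frac{\kappa^2}{\phi}=\frac{v(\nu)^*W^{-1}v(\mu)}{\phi^2},$$
a product of positive kernels. ∎

The last lemma deals with poles on the unit circle. Let $\eta_\epsilon$ be the agent index of $((1+\epsilon)A,B)$.

**Lemma 9.** If $\eta<\infty$, then $\eta_\epsilon\to\eta$ as $\epsilon\downarrow0$.

*Proof.* For small $\epsilon>0$, (C1) persists. So does (C2), because the zeros of $g-1$ are isolated. Partition the solution $P_\epsilon$ of (2) according to $(A_c,A_u)$. By (C2), its off-diagonal blocks stay bounded and its $A_u$ block tends to $P$.

Since $\Pr\{\tau=1\}>0$, the only zero of $g-1$ on the unit circle is the simple zero $s=1$. Hence
$$\frac1{g(s)-1}-\frac1{(s-1)\mathbb E\tau}$$
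is analytic near the circle. The $A_c$ block of $P_\epsilon$ is therefore
$$\frac1{\mathbb E\tau}\sum_{j\ge1}(1+\epsilon)^{-2j}A_c^{-j}B_cB_c'(A_c')^{-j}+O(1).$$
At $\epsilon=0$ this series diverges in every direction, because $(A_c,B_c)$ is controllable and $A_c$ has unimodular spectrum. By monotonicity and compactness of the unit sphere, its least eigenvalue tends to infinity. Thus $P_\epsilon>0$ for small $\epsilon$, and $P_\epsilon^{-1}\to\mathrm{diag}(0,P^{-1})$. ∎

We can now give the exact criterion.

**Theorem 10.** Under Assumptions 1 and 2, with $m=1$, the MAS (1) is mean square consensusable if and only if $\eta<\infty$ and
$$\boxed{\eta\,\sigma<1.}$$
More precisely, every gain achieving consensus satisfies $\eta\,\sigma(-KA^{-1}B)<1$. Conversely, if $\eta<\infty$ and $\eta\sigma(\kappa)<1$, then
$$K=-\kappa\,\frac{B'P^{-1}A}{B'P^{-1}B}\tag{7}$$
achieves consensus when $A$ is expanding. Otherwise, use (7) with $P_\epsilon$ in place of $P$, for small $\epsilon>0$.

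*Proof. Sufficiency.* For expanding $A$, apply Lemmas 3 and 4, noting that $M^{-1}B$ is a multiple of $P^{-1}B$. In general, Lemmas 9 and 4 give a $w$ that stabilizes the operator of $(1+\epsilon)A$. That operator dominates the operator of $A$ on positive semidefinite matrices, so the same $w$ works for $A$.

*Necessity.* Suppose $K=-w'A$ achieves consensus, and put $\kappa=w'B=-KA^{-1}B$. By Lemma 3, (C1) holds and $\mathcal T_{L,w}$ is stable. By (P1) and Lemma 5, $\eta<\infty$ and the spectrum of $\Lambda$ lies in $\Omega$.

First let $A$ be expanding. Let $\Xi\ge0$ solve $\Xi=\mathcal T_{L,w}(\Xi)+I\otimes\Phi(BB')$, and put
$$Y=(I\otimes w')\Xi(I\otimes w),\qquad Z=I+\mathcal V(Y)>0.$$
By (3),
$$\Xi=\mathcal T_{\Lambda,w}(\Xi)+Z\otimes\Phi(BB').\tag{8}$$
Lemma 8 gives $\rho(I-\kappa\Lambda)^2<1-c$. Hence there is a unique $X>0$ with
$$(1-c)X-(I-\kappa\Lambda)X(I-\kappa\Lambda)^*=Z.\tag{9}$$

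We claim that $Y\ge\kappa^2X$. Suppose $\Lambda=T\,\mathrm{diag}(\mu_i)T^{-1}$, and write $Z=T\hat ZT^*$. Solving (8) and (9) entrywise gives
$$Y-\kappa^2X=T\Big[\hat Z_{ij}\big(G-\kappa^2/\phi\big)(\mu_i,\mu_j)\Big]T^*,$$
which is positive semidefinite by Lemma 8. For general $\Lambda$, keep $Z$ fixed and approximate $\Lambda$ by diagonalizable matrices. The solutions of (8) and (9) vary continuously, so the claim follows.

Consequently $\kappa^2\mathcal V(X)\le Z-I$, and
$$\mathbb E\{(I-\kappa L)X(I-\kappa L)'\}=(1-c)X-Z+\kappa^2\mathcal V(X)\le(1-c)X-I.$$
Thus $\sigma(\kappa)<1-c=1/\eta$. This argument applies to any real square-integrable $L$.

For general $A$, replace $A$ by $(1+\epsilon)A$ and $L$ by $L+\zeta\xi I$, where $\xi$ is an independent fair sign. Stability persists for a fixed small $\zeta>0$ and all small $\epsilon>0$. The added noise increases $\sigma(\kappa)$ by exactly $\kappa^2\zeta^2$, so the expanding case gives
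$$\eta_\epsilon\big(\sigma(\kappa)+\kappa^2\zeta^2\big)<1.$$
Since $\sigma(0)=1$ and $\eta_\epsilon\ge1$, we have $\kappa\ne0$. Letting $\epsilon\downarrow0$ and using Lemma 9 gives $\eta\sigma(\kappa)<1$. ∎

Thus, when $\eta<\infty$, the agent and the outage process together can be replaced by one scalar agent with pole $\sqrt\eta$.

**Corollary 11.** Let $m=1$ and let $\{\mathcal L(t)\}$ be i.i.d. with finite second moments. The MAS is mean square consensusable if and only if $\det(A)^2\sigma<1$.

*Proof.* Here $\tau=1$, so $P=\sum_{j\ge1}A_u^{-j}B_uB_u'(A_u')^{-j}>0$. Therefore
$$\eta=\frac{\det(P+B_uB_u')}{\det P}=\det(A_u)^2=\det(A)^2.\qquad∎$$

## IV. Identical Markovian Packet Loss

Let $\mathcal L_t$ be the Laplacian of a fixed connected undirected graph, with nonzero eigenvalues $\lambda_2\le\dots\le\lambda_N$. Then
$$\sigma=\theta^2,\qquad \theta=\frac{\lambda_N-\lambda_2}{\lambda_N+\lambda_2},$$
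attained at $\kappa=2/(\lambda_2+\lambda_N)$. Let $\chi$ have two states, with failure rate $p$ and recovery rate $q$ in $(0,1)$. Put $r=1-p-q$.

### A. Analytic Consensus Conditions

**Theorem 12.** For $m=1$, the MAS is mean square consensusable if and only if all of the following hold:

1. $(1-q)\rho(A)^2<1$.
2. $ra\bar b\ne1$ for all eigenvalues $a,b$ of $A$.
3. The solutions of $A_uX_1A_u'-X_1=B_uB_u'$ and $X_0-rA_uX_0A_u'=B_uB_u'$ satisfy
$$\frac{qX_1-pX_0}{p+q}>\frac{\theta^2}{1-\theta^2}B_uB_u'.$$

The third condition is void if $A_u$ is absent. If $A_u$ has distinct eigenvalues $a_i$, it reads
$$\left[\frac{1-(1-q)a_i\bar a_j}{(a_i\bar a_j-1)(1-ra_i\bar a_j)}-\frac{\theta^2}{1-\theta^2}\right]_{i,j}>0.\tag{10}$$

*Proof.* We have $Q_0=1-q$ and $g(s)=(1-p)s+pqs^2/(1-(1-q)s)$. Hence
$$\frac1{g(s)-1}=\frac{1-(1-q)s}{(s-1)(1-rs)}=\frac1{p+q}\left(\frac q{s-1}-\frac p{1-rs}\right).$$
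So conditions 1 and 2 are (C1) and (C2), and $P=(qX_1-pX_0)/(p+q)$. By a Schur complement, condition 3 says that $P>0$ and $\eta\theta^2<1$. Apply Theorem 10. For (10), use an eigenbasis in which $B_u=\mathbf 1$. ∎

For $n=1$ we have $\eta=g(a^2)$, which recovers [1, Theorem 17]. For i.i.d. losses, Corollary 11 with $\sigma=p+(1-p)\theta^2$ recovers [1, Theorem 5]. The same proof covers a fixed directed graph whenever $\theta:=\min_\kappa\max_{i\ge2}|1-\kappa\lambda_i|$ is less than one.

### B. Exactness of the LMI Test

After Schur complements, the LMIs of [1, Theorem 10] ask for $P_1,P_2>0$ and $K_1,K_2$ such that
$$P_1>(1-q)A'P_1A+q\Psi(K_1),\qquad P_2>pA'P_1A+(1-p)\Psi(K_2),\tag{11}$$
where $\Psi(K)=\theta^2A'P_2A+(1-\theta^2)(A+BK)'P_2(A+BK)$.

**Corollary 13.** For $m=1$, feasibility of (11) is necessary and sufficient for mean square consensusability.

*Proof.* Sufficiency is proved in [1]. For necessity, consider two agents with the same outage chain and a Bernoulli scalar $L$ of mean $1-\theta^2$. This network also has index $\theta^2$, so Theorem 10 gives it a consensus gain $K$. A mean square stable Markov jump system satisfies strict coupled Lyapunov inequalities [13, Theorem 3.9]. Averaged over the Bernoulli variable, these are (11) with $K_1=K_2=K$. ∎

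## V. Multiple Input Agent Dynamics

One would like to remove the hypothesis $m=1$ from Theorem 10. This is impossible, whatever index is assigned to the agent and the outage process.

**Proposition 14.** In the setting of Section IV, let $A=\mathrm{diag}(3,-3)$, $B=I_2$ and $q>8/9$. For all sufficiently small $p$, the MAS is consensusable on the four-vertex star. It is not consensusable on the star with one edge added. Both graphs have $\lambda_2=1$ and $\lambda_N=4$.

*Proof.* The star has nonzero eigenvalues $1,1,4$. For
$$K=\frac18\begin{bmatrix}-15&-9\\9&15\end{bmatrix},$$
both $A+K$ and $A+4K$ are nilpotent. At $p=0$ the second-moment recursion of each mode is block triangular, with spectral radius $9(1-q)<1$. It remains stable for small $p$.

The second graph has nonzero eigenvalues $1,3,4$. For any $K$, the polynomial $d(\lambda)=\det(A+\lambda K)$ has degree at most two, so
$$-9=d(0)=2d(1)-2d(3)+d(4).$$
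Trajectories that stay up show that consensus requires $(1-p)\rho(A+\lambda K)^2<1$ for $\lambda=1,3,4$. Then $|d(\lambda)|<1/(1-p)$ at these points, and $9<5/(1-p)$. This fails for $p\le4/9$. ∎

Since (11) sees only $\theta$, it is not necessary for $m=2$ either.

Bilinear matrix inequalities are NP-hard in general [14], as is static output feedback stabilization [15], [16]. Here the gain is an unconstrained state feedback, so we give a separate reduction.

**Theorem 15.** Let $N=2$ and $B=I$. Let $(\gamma_{12},\gamma_{21})\in\{0,1\}^2$ be a function of the state of an irreducible finite Markov chain with rational transition probabilities. Deciding mean square consensusability is NP-hard for integer matrices $A$ satisfying Assumption 1.

*Proof.* The disagreement obeys $\delta(t+1)=(A+\lambda(t)K)\delta(t)$, where $\lambda=\gamma_{12}+\gamma_{21}\in\{0,1,2\}$.

Take a formula in conjunctive normal form with $n$ variables and $l$ non-tautological clauses. Encode the truth values by $1$ and $2$. Let $A=4lJ$, where $Je_i=e_{i+1}$ with indices modulo $n$.

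The channel runs in independent rounds. A round starts with one step at $\lambda=0$. It then chooses a clause uniformly and emits a uniformly random assignment $\beta\in\{1,2\}^n$ falsifying that clause, one entry per step. At most $2nl+1$ states are needed. One round multiplies $\delta$ by
$$R_\beta=(A+\beta_nK)\cdots(A+\beta_1K)A.$$

Suppose the formula is unsatisfiable. Then every $\beta$ has probability at least $2^{-n}/l$. The identity $A=2(A+K)-(A+2K)$ gives $A^{n+1}=\sum_\beta c_\beta R_\beta$ with $\sum_\beta c_\beta^2=5^n$. By the Cauchy–Schwarz inequality, for every $K$ and $\delta$,
$$\mathbb E\|R_\beta\delta\|^2\ge\frac{\|A^{n+1}\delta\|^2}{l\,10^n}\ge\|\delta\|^2.$$
So consensus is impossible.

Suppose instead that $v\in\{1,2\}^n$ satisfies the formula. Take $K=-\Delta A$ with $\Delta=\mathrm{diag}(1/(3-v_i))$. For $\lambda\in\{1,2\}$, the matrix $A+\lambda K$ maps $e_{i-1}$ to a multiple of $e_i$, and this multiple is zero when $\lambda\ne v_i$. Every emitted $\beta$ differs from $v$, so $R_\beta e_{n-1}=0$. Each round also maps every $e_i$ to a multiple of $e_{i+1}$. Hence any $n$ consecutive rounds have product zero, and consensus is reached in finite time. ∎

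## VI. Numerical Examples

Take $p=0.2$, $q=0.7$ and $B=[1,1]'$. The table gives bounds on $\theta$, to three decimals, for two agents with $|\det A|=1.5$.

| $A$ | Sufficient [1, Thm. 13] | Exact (Theorem 12) | Necessary [1, Thm. 15] |
|---|---|---|---|
| $\mathrm{diag}(\sqrt{1.5},-\sqrt{1.5})$ | $\theta<0.454$ | $\theta<0.532$ | $\theta<0.833$ |
| $\mathrm{diag}(1.5,\,1)$ | $\theta<0.454$ | $\theta<0.501$ | $\theta<0.833$ |

In contrast to the i.i.d. case, the determinant does not determine the threshold.

Next take $A=\mathrm{diag}(1,-2)$ with the same $B$, $p=0.6$ and $q=0.9$. Each mode separately is consensusable on a complete graph. But $r=-1/2$, so condition 2 of Theorem 12 fails, and the two-mode agent is not consensusable on any graph. Poles on the unit circle therefore cannot simply be discarded.

## VII. Conclusions

For single-input agents, consensusability under Markovian outages and arbitrary i.i.d. link variations is decided by the product of two separately computable indices. This settles the single-input case of the identical-loss problem of [1]. The separation fails for two inputs, and multi-input consensusability over general finite-state channels is NP-hard.

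Two questions remain open. Theorem 10 does not cover chains with several up states, such as independent Markov chains on different links. Theorem 15 uses such a chain, so it does not determine the complexity of the multi-input problem under Assumption 2.
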